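\documentclass[11pt]{article}
\usepackage{fullpage}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}
\newcommand{\OPT}{\texttt{OPT}}

\begin{document}

\title{Multiplicative Bidding by Reciprocal Ranks}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
In multiplicative bidding, an advertiser with a budget faces a table of auctions, and her bid in each is the product of a row multiplier and a column multiplier. Bateni, Feldman, Mirrokni and Wong gave an $O(\log m)$-approximation to the unrestricted optimum for tables with $m$ rows, multiplicative prices and monotone values. We prove their theorem by writing down the bids. A row's multiplier is essentially the reciprocal of its rank among rows of similar price, and a column's multiplier is what a greedy knapsack solution spends in that column. One paragraph bounds the value and another bounds the cost, with no assumption that prices are small. A variant of the same bids improves the ratio to $O(\sqrt{\log m})$, which we show is optimal against this benchmark.
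\end{abstract}

\section{Introduction}

An advertiser on a search engine takes part in too many kinds of auctions to name a separate bid for each. Instead she may choose one factor for each location and one for each hour of the day, and let the engine multiply them. The convenience has a price: to win the auctions she wants, she may have to pay for others that she does not.

Bateni, Feldman, Mirrokni and Wong~\cite{BFMW} introduced a model for measuring this loss, and showed that it is polynomial in general. Their main theorem says that it is at most logarithmic when prices are multiplicative and values are monotone along one dimension. We give a short, direct proof of that theorem. As a by-product we also determine the true order of the loss.

\subsection{Model}

\noindent\textbf{The problem.}
Each cell $(i,j)\in[m]\times[n]$ has a price $p_{ij}>0$ and a value $v_{ij}\ge0$, and there is a budget $B>0$. For a set $X$ of cells, $p(X)$ is its total price, or \emph{cost}, and $v(X)$ is its total value. Multipliers $r_i,c_j\ge0$ \emph{capture} the cells with $r_ic_j\ge p_{ij}$. They are \emph{feasible} if the captured set costs at most $B$, and the goal is to find feasible multipliers that capture as much value as possible.

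Any set $X$ within a single column $j$ can be captured exactly: take $c_j=1$, take $r_i=p_{ij}$ for $(i,j)\in X$, and set all other multipliers to zero.

\medskip\noindent\textbf{The benchmark.}
The \emph{individual bidding optimum} is the knapsack optimum
\[
\OPT=\max\{v(X):p(X)\le B\}.
\]
A $\rho$-approximation is a polynomial-time algorithm that finds feasible multipliers capturing value at least $\OPT/\rho$.

\medskip\noindent\textbf{The hypotheses.}
Throughout we make the two assumptions of the main theorem of~\cite{BFMW}.
\begin{itemize}
\item \emph{Multiplicative prices:} $p_{ij}=p_iq_j$ for some positive $p_i$ and $q_j$.
\item \emph{Monotone values:} after renumbering the rows, $v_{1j}\ge\dots\ge v_{mj}$ for every $j$.
\end{itemize}
The $p_i$ need not be ordered in any way. Neither the factors nor the numbering has to be given, since one can take $p_i=p_{i1}$ and $q_j=p_{1j}/p_{11}$, and sort the rows by total value. If the values are monotone along the other dimension, transposing the table replaces $m$ by $n$ in all our results.

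\subsection{Our contributions and techniques}

Our main contribution is a simpler proof of the $O(\log m)$-approximation (Theorem~\ref{thm:log}). The ratio is $8H_m$, where $H_m=\sum_{k=1}^m 1/k\le1+\ln m$. The whole proof is in Sections~\ref{sec:alg} and~\ref{sec:analysis}, which depend only on the definitions above.

The original proof is geometric. It shows that every \emph{staircase}, a set whose columns are nested, can be captured. It groups the rows into strips of similar price and arranges a knapsack solution into towers standing in the strips. For each height $h$, it discards the short towers, trims the tall ones and copies them into cheaper strips. It then checks that each of these $m$ candidates is a staircase within the budget, and shows by averaging that one of them retains enough value.

We put the logarithmic loss into the cost instead of the value. Given \emph{any} set of cells, one formula yields multipliers that capture at least as much value at no more than $4H_m$ times the cost. It then suffices to start from a knapsack solution for a smaller budget. This removes the staircase lemma, the structural analysis of the knapsack solution, the trimming and copying, and the search and averaging over heights. It also handles prices comparable to $B$. The proof in~\cite{BFMW} is written for prices below $\epsilon B$, with a remark that this restriction can be lifted.

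Two further results, neither of them needed for Theorem~\ref{thm:log}, close the gap that~\cite{BFMW} left open for this case. See Table~\ref{tab:results}.

\begin{table}[ht]
\centering
\caption{Ratios against $\OPT$ for multiplicative prices and monotone values.}
\label{tab:results}
\medskip
\begin{tabular}{|l|c|c|}
\hline
 & Bateni et al.~\cite{BFMW} & This paper\\ \hline
Hardness & $1$ & $\Omega(\sqrt{\log m})$ (Lemma~\ref{lem:lower})\\ \hline
Algorithm & $O(\log m)$ & $8H_m$ (Theorem~\ref{thm:log}); $O(\sqrt{\log m})$ (Theorem~\ref{thm:sqrt})\\ \hline
\end{tabular}
\end{table}

\subsection{Related work}

The closest work is~\cite{BFMW}, and we know of no other proof of its main theorem. Several of our ingredients come from it: rounding the row prices to powers of two to form strips, summing a geometric series across strips, and running the greedy algorithm on a reduced budget. A harmonic sum appears there too, in the averaging over heights, and Section~\ref{sec:sqrt} borrows the idea of classifying towers by height. What is new in our proof is the bid formula~\eqref{eq:bids} and its direct analysis. Bateni et al.\ also outline an $O(\log m/\log\log m)$ ratio when the cells of the optimum have nearly equal value per unit price. Theorem~\ref{thm:sqrt} improves on this without that condition.

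Lemma~\ref{lem:greedy} is the textbook bound for the greedy knapsack rule, which goes back to Dantzig~\cite{Dantzig}; we include a proof for completeness. Other restricted forms of budgeted bidding include the uniform strategies of Feldman, Muthukrishnan, P\'al and Stein~\cite{FMPS} and the strategies with few distinct bids of Asadpour, Bateni, Bhawalkar and Mirrokni~\cite{ABBM}. We do not use their results.

\section{A hardness result}

We first record how much any algorithm must lose. The bound is a limitation of the bidding language and needs no complexity assumption. Readers who want only the simple proof can go directly to Section~\ref{sec:main}.

\begin{lemma}\label{lem:lower}
For every integer $d\ge1$ there is an instance with $m=2^{d^2}-1$ rows, multiplicative prices and monotone values, in which all feasible multipliers capture value at most $4\,\OPT/d$.
\end{lemma}

\begin{proof}
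Let $n=d^2$ and number the columns $0,\dots,n-1$. Divide the rows into consecutive blocks $s=0,\dots,n-1$, where block $s$ has $2^s$ rows. The instance is as follows, for a row $i$ in block $s$:
\begin{itemize}
\item prices: $p_{ij}=p_i=2^{-s}$;
\item values: $v_{ij}=2^{-j}$ if $s\le j$, and $v_{ij}=0$ otherwise;
\item budget: $B=d^2$.
\end{itemize}
Both hypotheses hold. In column $j$, block $j$ has cost $1$ and value $1$, so $\OPT\ge d^2$. By summing geometric series, each column has total value less than $2$, and row $i$ has total value less than $2p_i$.

Take any feasible multipliers. The rows captured in column $j$ form the set $R_j=\{i:r_ic_j\ge p_i\}$, which grows with $c_j$. Let $J$ consist of $d$ columns with the largest multipliers, and let $R$ be the smallest of their sets $R_j$. The rows of $R$ are paid for in every column of $J$, so $\sum_{i\in R}p_i\le B/d=d$. Every captured cell lies in a column of $J$ or a row of $R$. The captured value is therefore at most $2d+2\sum_{i\in R}p_i\le4d$.
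\end{proof}

Appending rows of price $1$ and value $0$ does not affect the proof, so the gap is $\Omega(\sqrt{\log m})$ for all $m$. All prices are at most $B/d^2$, so the gap persists when prices are assumed to be small.

\section{$O(\log m)$-approximation by reciprocal ranks}\label{sec:main}

\subsection{Algorithm}\label{sec:alg}

Let $\alpha=4H_m$.

\subsubsection*{Step 1: Ranking the rows}

Round each $p_i$ down to an integer power of two, $\bar p_i$, so that $\bar p_i\le p_i<2\bar p_i$. Rows with the same $\bar p_i$ form a \emph{strip}. Number the rows of each strip $1,2,\dots$ in increasing order of $i$, that is, from most to least valuable. The number $k_i$ given to row $i$ is its \emph{rank}.

\subsubsection*{Step 2: Filling a smaller knapsack}

List the cells of price at most $B$ in nonincreasing order of $v_{ij}/p_{ij}$. Let $S$ be the longest prefix of cost at most $B/\alpha$. Let $E$ consist of the next cell on the list, or be empty if there is none.

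\subsubsection*{Step 3: Bidding}

Either capture $E$ alone, or use the multipliers
\begin{equation}\label{eq:bids}
r_i=\frac1{k_i}\cdot\frac{p_i}{\bar p_i},
\qquad
c_j=\sum_{i:\,(i,j)\in S}p_{ij},
\end{equation}
whichever gives more value.

\subsection{Analysis}\label{sec:analysis}

\begin{lemma}\label{lem:bids}
For any set $S$ of cells, the multipliers~\eqref{eq:bids} capture value at least $v(S)$ at cost at most $4H_m\,p(S)$.
\end{lemma}

\begin{proof}
Since $p_{ij}=p_iq_j$, cell $(i,j)$ is captured exactly when
\begin{equation}\label{eq:capture}
\bar p_i\,q_j\le c_j/k_i.
\end{equation}

\emph{Value.} Fix a column $j$ and a strip, with rounded factor $\bar p$, and suppose that $S$ has $h$ cells there. Each costs at least $\bar p\,q_j$, so $c_j\ge h\,\bar p\,q_j$. By~\eqref{eq:capture}, the cells of ranks $1,\dots,h$ there are captured. By monotonicity they are worth at least as much as the $h$ cells of $S$. Now sum over columns and strips.

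\emph{Cost.} Fix a column $j$ and a rank $k$, and consider the captured cells there. They lie in different strips, so their rounded prices $\bar p_iq_j$ differ pairwise by factors of at least $2$. By~\eqref{eq:capture}, the largest is at most $c_j/k$. Hence the rounded prices sum to at most $2c_j/k$, and the true prices to at most $4c_j/k$. Summing over columns and ranks gives $4H_m\sum_jc_j=4H_m\,p(S)$.
\end{proof}

\begin{lemma}[Greedy bound]\label{lem:greedy}
For any $\alpha\ge1$, the sets found in Step 2 satisfy $v(S)+v(E)\ge\OPT/\alpha$.
\end{lemma}

\begin{proof}
An optimal set uses only listed cells, so the claim is clear if $E$ is empty. Otherwise let $P=S\cup E$, so that $p(P)>B/\alpha$, and let $\lambda=v(E)/p(E)$. The quantity $v_{ij}-\lambda p_{ij}$ is nonnegative on $P$ and nonpositive on the rest of the list. Thus $v(P)-\lambda p(P)$ is at least $0$ and at least $\OPT-\lambda B$, and hence at least $(\OPT-\lambda B)/\alpha$. Adding $\lambda p(P)\ge\lambda B/\alpha$ gives the claim.
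\end{proof}

The main theorem of~\cite{BFMW} follows.

\begin{theorem}\label{thm:log}
If prices are multiplicative and values are monotone, the algorithm is an $8H_m$-approximation, and hence an $O(\log m)$-approximation.
\end{theorem}

\begin{proof}
The set $E$ has at most one cell and costs at most $B$, so it can be captured feasibly. By Lemma~\ref{lem:bids}, the multipliers~\eqref{eq:bids} cost at most $\alpha\,p(S)\le B$ and capture value at least $v(S)$. By Lemma~\ref{lem:greedy}, the better option has value at least $\OPT/(2\alpha)=\OPT/(8H_m)$. The algorithm only rounds, sorts and does arithmetic on the table, so it runs in polynomial time.
\end{proof}

\subsection{Sharpening to a tight $O(\sqrt{\log m})$-approximation}\label{sec:sqrt}

The factor $H_m$ arises because~\eqref{eq:bids} serves every value of $h$ at once. Serving a narrower range is cheaper. A \emph{tower} of a set $X$ is a nonempty intersection of $X$ with one column and one strip, and its \emph{height} is its number of cells.

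\begin{lemma}\label{lem:window}
Let $a$ and $g$ be positive integers, and suppose that every tower of $X$ has height in $[a,2^ga]$. Then one can compute multipliers that capture value at least $v(X)$ at cost at most $4(g+1)\,p(X)$.
\end{lemma}

\begin{proof}
Use~\eqref{eq:bids} with $S=X$, but replace $k_i$ by $\max\{k_i,a\}$, and set $r_i=0$ if $k_i>2^ga$. A cell is now captured exactly when $k_i\le2^ga$ and $\bar p_iq_j\le c_j/\max\{k_i,a\}$. If a tower has height $h$, then every rank $k\le h$ satisfies $k\le2^ga$ and $\max\{k,a\}\le h$. So the value argument of Lemma~\ref{lem:bids} is unchanged. In the cost argument, $H_m$ becomes
\[
\sum_{k=1}^{2^ga}\frac1{\max\{k,a\}}
=1+\sum_{k=a+1}^{2^ga}\frac1k
\le1+g\ln2\le g+1.\qedhere
\]
\end{proof}

\begin{theorem}\label{thm:sqrt}
Let $m\ge2$ and $g=\lceil\sqrt{\log_2m}\,\rceil$. If prices are multiplicative and values are monotone, there is an $(18g+16)$-approximation.
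\end{theorem}

\begin{proof}
Run Step 2 with $\alpha=1$, and let $F$ be the more valuable of $S$ and $E$. Then $p(F)\le B$, and $v(F)\ge\OPT/2$ by Lemma~\ref{lem:greedy}. Since $m\le2^{g^2}$, we can divide the towers of $F$ into classes $t=1,\dots,g$, with the heights in class $t$ lying in $[2^{g(t-1)},2^{gt}]$.

Let $\beta=4(g+1)$. For each class, start an empty bundle and add the towers of the class to it one by one. Whenever a tower would raise the bundle's cost above $B/\beta$, set aside the bundle and that tower as two separate pieces, and start a new empty bundle. The last bundle of each class is also a piece. Each overflow removes cells of total cost more than $B/\beta$ from $F$, so there are fewer than $\beta$ overflows in all classes together. Thus $F$ is partitioned into at most $2\beta+g=9g+8$ pieces, and the best piece $X$ has $v(X)\ge\OPT/(18g+16)$.

If $X$ is a tower that was set aside, it lies in one column and costs at most $B$, so we capture it exactly. If $X$ is a bundle, Lemma~\ref{lem:window} captures value at least $v(X)$ at cost at most $\beta\,p(X)\le B$. All these steps take polynomial time.
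\end{proof}

\section{Conclusion and open problems}

The logarithmic guarantee for multiplicative prices and monotone values follows from one set of bids, whose value is counted strip by strip and whose cost is counted rank by rank. By Lemma~\ref{lem:lower} and Theorem~\ref{thm:sqrt}, the worst-case gap between multiplicative and individual bidding in this setting is $\Theta(\sqrt{\log m})$.

Our lower bound says nothing about the weaker benchmark of the best multiplicative bids, also proposed in~\cite{BFMW}. We do not know whether a constant ratio against that benchmark is achievable in polynomial time under the same hypotheses. It would also be interesting to find a counterpart of~\eqref{eq:bids} for three or more dimensions.

\end{document}
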